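\documentclass[aps,onecolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\MSb}{\overline{\rm MS}}
\newcommand{\Li}{{\rm Li}_2}

\begin{document}

\title{Net-Baryon Physics at Next-to-Leading Order:\\ Energy Fraction and Rapidity Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The energy and rapidity lost by the net-baryon in high energy collisions have so far been
obtained from phenomenological models or from gluon saturation at leading order.
Both are computed here at next-to-leading order, for a nucleon crossing a dense target, at
leading power in the saturation scale $Q_s$. The energy fraction is
$K_B=A\,\alpha_s^{64/(9\beta_0)}(1+b\,\alpha_s)$, where $A$ is fixed by parton distributions
and fragmentation functions and $b=0.094$ for four flavors. The target enters only through the
scale $Q_*$ of the coupling, which is calculated instead of fitted; for a Gaussian dipole
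amplitude $Q_*^2=1.08\,Q_s^2$. The one-loop net-quark rapidity distribution is given in a
finite form that conserves baryon number exactly. Its mean rapidity loss
$\langle\delta y\rangle$ is obtained in closed form for a Gaussian amplitude at large $N_c$.
Asymptotically $K_B\propto\langle\delta y\rangle^{-64/(9\beta_0)}$. With published inputs, the
leading-power term leaves $2$--$3\%$ of the energy in the net-baryon for $Q_*^2$ between $4$ and
$100$~GeV$^2$. Power corrections, which must be large at RHIC, are not computed.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Baryon number survives a collision, so the net-baryon $B-\bar B$ records how much the incoming
nucleons were slowed down. How much energy does it keep as the centre-of-mass energy $\sqrt s$
grows? The answer determines the energy available for particle production in nuclear
collisions, and it affects the development of cosmic ray showers.

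Alvarez-Mu\~niz {\it et al.}~\cite{source,sequel} studied this question with two valence strings,
built from parton distribution functions (PDFs) at an effective scale $Q^2$. They fitted $Q^2$ to
data, extrapolated it as a power of $\sqrt s$, and concluded that the net-baryon may keep a
sizable energy fraction at very high energies.

For a dense target the scale can be calculated. Doing so requires next-to-leading order (NLO),
because at leading order (LO) any multiple of the saturation scale $Q_s$ is equally acceptable.
This paper gives the NLO calculation. Its results are:
\begin{itemize}
\item The one-loop coefficient of the net-baryon momentum spectrum, eq.~(\ref{eq:C}), and the
effective scale that follows from it, eq.~(\ref{eq:Qstar});
\item The evolution of the energy fraction at next-to-leading logarithmic accuracy,
eq.~(\ref{eq:law}), with no parameter fitted to stopping data;
\item The NLO rapidity distribution and rapidity loss, eqs.~(\ref{eq:Phi}) and (\ref{eq:dy}),
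and a target-independent relation between rapidity loss and energy fraction,
eq.~(\ref{eq:relation}).
\end{itemize}
Section~\ref{sec:current} reviews the data and earlier calculations. Section~\ref{sec:model}
states the assumptions and derives a one-loop generating function, from which the results are
obtained in section~\ref{sec:results}. Section~\ref{sec:conclusions} concludes.

\section{Current model predictions and experimental data}
\label{sec:current}

The two observables, per participating projectile nucleon, are
\begin{equation}
K_B=\int_0^1dx_F\,x_F\frac{dN_{B-\bar B}}{dx_F},\qquad
\langle\delta y\rangle=\int dy\,(y_p-y)\frac{dN_{B-\bar B}}{dy}.
\end{equation}
Here $x_F$ is the light-cone momentum fraction, $y_p=\ln(\sqrt s/m)$ is the beam rapidity and $m$
is the nucleon mass. We follow the baryon number of the projectile over all $y$. This agrees
with the experimental definition once the projectile and target contributions are well separated.

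In central Au-Au collisions at $\sqrt s=200$~GeV, BRAHMS finds $K_B\simeq0.27$ and
$\langle\delta y\rangle\simeq2$, after a long extrapolation in rapidity~\cite{brahms}. Recent
data~\cite{star} and work on baryon junctions~\cite{junction} mainly concern the tail at mid
rapidity, which carries little of the energy.

In refs.~\cite{source,sequel} the energy dependence of $K_B$ is driven by the evolution of the
PDFs. Each string decays into one baryon and one meson, and the outgoing quarks do not radiate.

A second line of work starts from the observation that partons crossing a dense target receive
large transverse momenta and then fragment independently. This idea, and the resulting LO
spectrum, are due to Berera {\it et al.}~\cite{berera} and to Dumitru, Gerland and
Strikman~\cite{dgs}. The leading exponent in eq.~(\ref{eq:law}) is implicit in their formula.
For $Q_s^2\propto x^{-\lambda}$, Mehtar-Tani and Wolschin~\cite{mtw} obtained
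\begin{equation}
\langle\delta y\rangle=\frac{\lambda}{1+\lambda}\,y_p+{\rm const},
\label{eq:mtw}
\end{equation}
neglecting PDF evolution and assuming that the mean follows the peak. Net-baryon $x_F$ spectra
were computed in ref.~\cite{duraes}. The recent saturation description of Garcia-Montero and
Schlichting~\cite{gms} is compared with string dynamics in ref.~\cite{constantin}. All these
saturation calculations are at LO, and ref.~\cite{gms} lists the NLO extension as an open task.

The necessary amplitudes are known. Chirilli, Xiao and Yuan~\cite{cxy} established one-loop
factorization for hadron production at fixed transverse momentum; see also
ref.~\cite{altinoluk}. The expression of gluon emission through a three-parton amplitude comes
from the color dipole approach~\cite{dipole}. The related radiative energy loss of leading
partons was studied in refs.~\cite{ns,coherent}. We rederive the amplitudes in the variables
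needed here and claim no novelty for them. To our knowledge, the NLO net-baryon results of
section~\ref{sec:results} have not been given before.

\section{The model}
\label{sec:model}

We use the hybrid description of refs.~\cite{dgs,mtw,gms,cxy}, which rests on three assumptions.
\begin{itemize}
\item A projectile parton crosses the target at fixed transverse position and acquires a Wilson
line, $U$ for a quark and $W$ for a gluon, with $U^\dagger t^aU=W^{ab}t^b$.
\item The target average is invariant under transverse translations, rotations and charge
conjugation. The target is opaque beyond distances $1/Q_s\ll1/\Lambda$, where $\Lambda$ is a
hadronic scale. Its correlators approach their short and long distance limits at least as powers.
\item Up to powers of $\Lambda/Q_s$, incoming partons are described by PDFs and outgoing ones by
fragmentation functions. We verify the required cancellation of poles at one loop. Beyond one
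loop this factorization is assumed.
\end{itemize}
The description applies to central h-A collisions. For A-A collisions it is multiplied by the
number of participants, and later rescattering is neglected.

Let $q_v=\sum_f(q_f-\bar q_f)$ be the valence PDF, with $\int_0^1q_v\,dx=3$; we neglect
$s-\bar s$. Let $D=\sum_hB_hD_u^h$ be the fragmentation function weighted with the baryon number
$B_h$. By isospin it is the same for $u$ and $d$. By charge conjugation it changes sign for
antiquarks and vanishes for gluons, and an incoming gluon gives equal quark and antiquark
spectra. Hence only the channel $q\to q$ contributes to the net-baryon at one loop.

The target then enters through two correlators,
\begin{equation}
S(u-v)=\frac{\langle{\rm tr}\,U^\dagger(v)U(u)\rangle}{N_c},\qquad
S_3(u,w,v)=\frac{\langle{\rm tr}\,[U^\dagger(v)t^aU(u)t^b]\,W^{ab}(w)\rangle}{C_FN_c},
\end{equation}
where $u,v,w$ are transverse positions. Both are real, and $S_3(u,u,v)=S(u-v)$. We write
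\begin{equation}
a=\frac{\alpha_s}{2\pi},\qquad p(\xi)=\frac{1+\xi^2}{1-\xi},\qquad
p_\epsilon=p-\epsilon(1-\xi),\qquad c_0=2e^{-\gamma_E},
\end{equation}
and work in $n=2-2\epsilon$ transverse dimensions, with $\epsilon<0$.

Consider an incoming quark with momentum fraction $x$. It leaves with a fraction $\xi$ of its
light-cone momentum and with transverse momentum $k$. Its rapidity is fixed by $\kappa=k/\xi$,
\begin{equation}
y_p-y=\ln\frac{|\kappa|}{xm}.
\label{eq:kin}
\end{equation}
Both observables therefore follow from the generating function
$\Phi_N(\rho)=\langle\xi^{N-1}e^{i\rho\cdot\kappa}\rangle$. At LO, $\xi=1$ and $\Phi_N=S(\rho)$.

At one loop the quark splits into a quark and a gluon with relative transverse momentum $l$.
The wave function is proportional to $l^i/l^2$, and the spin-summed probability is
$4\pi aC_Fp_\epsilon\,\tilde\mu^{2\epsilon}\,d\xi\,d^nl/[(2\pi)^nl^2]$, with
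$\tilde\mu^2=\mu^2e^{\gamma_E}/4\pi$ in the $\MSb$ scheme. The Fourier transform of $l^i/l^2$ is
$i\Gamma(n/2)\,r^i/(2\pi^{n/2}|r|^n)$. The product of wave functions at quark-gluon separations
$r$ and $r'$ is thus
\begin{equation}
\Omega(r,r')=aC_F\,p_\epsilon\,\tilde\mu^{2\epsilon}\,
\frac{\Gamma(1-\epsilon)^2}{\pi^{1-2\epsilon}}\,\frac{r\cdot r'}{|r|^n|r'|^n}.
\end{equation}
Up to factors $1+O(\epsilon^2)$, it satisfies
\begin{align}
\int d^nr\,\Omega(r,r)\,f(|r|)&=aC_Fp_\epsilon\int_0^\infty\frac{dr^2}{r^2}
\left(\frac{\mu^2r^2}{c_0^2}\right)^{\epsilon}f(r),\label{eq:I1}\\
\int d^nr\,\Omega(r,r-d)&=-\frac{aC_Fp_\epsilon}{\epsilon}
\left(\frac{\mu^2d^2}{c_0^2}\right)^{\epsilon}.\label{eq:I2}
\end{align}
The first identity is the angular integral. The second is the Fourier transform of $1/l^2$.

Place the daughter quark at $u$, the gluon at $w$ and the parent at $v=\xi u+(1-\xi)w$, with
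$r=u-w$. Emission before and after the target gives the color structure
\begin{equation}
W^{ab}(w)\,U(u)\,t^b-t^a\,U(v).
\label{eq:amp}
\end{equation}
The gluon is not observed, so it has the same position in the conjugate amplitude. The factor
$e^{i\rho\cdot k/\xi}$ displaces the quark by $\rho/\xi$. In the conjugate amplitude, therefore,
\begin{equation}
u'=u-\rho/\xi,\qquad v'=v-\rho,\qquad r'=r-\rho/\xi .
\end{equation}
The squares of the two terms in eq.~(\ref{eq:amp}) give $S(\rho/\xi)$ and $S(\rho)$. The two
interference terms are equal after integration over $r$, and each gives $-S_3(u,w,v')$.

In the virtual correction the gluon either crosses the target, which gives $S_3(u,w,v')$, or
renormalizes the quark state, which gives $-S(\rho)$. Both terms have weight $\Omega(r,r)$ and
occur on both sides of the cut. The sum is
\begin{equation}
\Phi_N(\rho)=S(\rho)+\int_0^1\!d\xi\int\!d^nr\,\Big\{
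\xi^{N-1}\,\Omega(r,r')\big[S(\rho/\xi)+S(\rho)-2S_3\big]
+2\,\Omega(r,r)\big[S_3-S(\rho)\big]\Big\},
\label{eq:master}
\end{equation}
where $S_3$ is taken at $u-w=r$ and $v'-w=\xi r-\rho$. There is no ultraviolet divergence,
because $S_3=S(\rho)$ at $r=0$.

Finally, we assign a logarithmic mean scale to any function $F(r)$ with $F(0)=1$ and
$F(\infty)=0$:
\begin{equation}
\ell[F]=-\int_0^\infty dr\,F'(r)\ln\frac{c_0^2}{r^2},\qquad
\ell[F_1]-\ell[F_2]=\int_0^\infty\frac{dr^2}{r^2}\,(F_2-F_1).
\label{eq:ell}
\end{equation}
The second relation follows by parts. Since $\int_0^\infty J_1(t)\,dt=1$ and
$\int_0^\infty J_1(t)\ln t\,dt=\ln c_0$, one has $\ell[J_0(kr)]=\ln k^2$. So $\ell[F]$ is the mean
of $\ln k^2$ over the distribution whose Fourier transform is $F$. In particular,
$\ln\bar Q^2\equiv\ell[S]$ defines the geometric mean $\bar Q$ of the momentum transferred to a
quark.

\section{Results}
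\label{sec:results}

We begin with the momentum spectrum. At $\rho=0$, eq.~(\ref{eq:master}) becomes
\begin{equation}
\Phi_N(0)=1+2\int_0^1d\xi\,(\xi^{N-1}-1)\int d^nr\,\Omega(r,r)\,[1-F_\xi(r)],\qquad
F_\xi(r)=S_3(r,0,\xi r).
\end{equation}
The factor $\xi^{N-1}-1$ removes the singularity at $\xi=1$, so no rapidity subtraction is needed.
Define $\ln Q^2(\xi)=\ell[F_\xi]$. Integration by parts gives
\begin{equation}
\int_0^\infty\frac{dr^2}{r^2}\left(\frac{\mu^2r^2}{c_0^2}\right)^{\epsilon}(1-F_\xi)
=\frac1\epsilon\int_0^\infty dr\,F_\xi'\left(\frac{\mu^2r^2}{c_0^2}\right)^{\epsilon}
=-\frac1\epsilon+\ln\frac{Q^2(\xi)}{\mu^2}+O(\epsilon).
\end{equation}
By eq.~(\ref{eq:I1}) the pole of $\Phi_N(0)$ is $-2a\gamma_N/\epsilon$, where
$\gamma_N=C_F\int_0^1(\xi^{N-1}-1)\,p\,d\xi$ is the non-singlet anomalous dimension. This is exactly
the sum of the $\MSb$ poles of $q_v$ and $D$, for any opaque target. Removing it leaves
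\begin{equation}
\frac{dN_{B-\bar B}}{dx_F}=q_v(\mu)\otimes C\otimes D(\mu),\qquad
C(\xi)=\delta(1-\xi)+\frac{\alpha_sC_F}{\pi}
\left[\frac{1+\xi^2}{1-\xi}\ln\frac{Q^2(\xi)}{\mu^2}+1-\xi\right]_+ ,
\label{eq:C}
\end{equation}
where $\otimes$ is the Mellin convolution. The term $1-\xi$ is the product of the pole with the
$O(\epsilon)$ part of $p_\epsilon$.

The finite terms can be checked in QED. For a fixed momentum transfer $q$ one has
$F_\xi=J_0((1-\xi)qr)$, so that $Q(\xi)=(1-\xi)q$. At $\xi<1$ the one-loop distribution and
fragmentation functions of an electron both equal
$a\,p\,[\ln(\mu^2/m_e^2)-2\ln(1-\xi)-1]$~\cite{electron}. Adding the two to eq.~(\ref{eq:C}), with
$C_F=1$, gives $(\alpha/\pi)[\,p\ln(q^2/m_e^2)-2\xi/(1-\xi)]$. This is the known bremsstrahlung
spectrum for $q\gg m_e$~\cite{motsai}, including its non-logarithmic term.

The energy fraction is the moment $N=2$. Let $V_2=\int_0^1xq_v\,dx$ and $D_2=\int_0^1zD\,dz$. Using
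$\int_0^1(1+\xi^2)d\xi=4/3$ and $\int_0^1(1-\xi)^2d\xi=1/3$, we find
\begin{align}
K_B&=V_2(\mu)\,D_2(\mu)\left[1-\frac83\,aC_F\ln\frac{Q_*^2}{\mu^2}+O(a^2)\right]
=V_2(Q_*)\,D_2(Q_*)\,[1+O(a^2)],\label{eq:KB}\\
\ln Q_*^2&=\frac14+\frac34\int_0^1d\xi\,(1+\xi^2)\ln Q^2(\xi).\label{eq:Qstar}
\end{align}
When the correlators depend on $x$ or on the impact parameter, $\ln Q_*^2$ is averaged over them,
with weight $xq_v$ in $x$. Equation~(\ref{eq:Qstar}) takes the place of the fitted scale of
ref.~\cite{source}.

The scale $Q_*$ can be bounded without choosing a dipole amplitude. For a Gaussian ensemble of
color fields, with $S=e^{-\chi}$ and $\eta=1/(N_c^2-1)$, the three-parton correlator
is~\cite{kkrw}
\begin{equation}
-\ln S_3(u,w,v)=(1+\eta)\,[\chi(u-w)+\chi(w-v)]-\eta\,\chi(u-v).
\label{eq:gauss}
\end{equation}
Thus $-\ln F_\xi=(1+\eta)[\chi(r)+\chi(\xi r)]-\eta\,\chi((1-\xi)r)$. If $\chi$ is non-decreasing,
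then $\chi(\xi r)$ and $\chi((1-\xi)r)$ lie between $0$ and $\chi(r)$. Hence $-\ln F_\xi$ lies
between $\chi(r)$ and $2(1+\eta)\chi(r)=(N_c/C_F)\chi(r)$, which are the exponents of the quark and
gluon dipoles. Equation~(\ref{eq:ell}) then gives
\begin{equation}
e^{1/4}\,\bar Q^2\le Q_*^2\le e^{1/4}\,\bar Q_g^2,
\end{equation}
where $\bar Q_g$ is the geometric mean of the momentum transferred to a gluon.

For the Golec-Biernat--W\"usthoff (GBW) amplitude~\cite{gbw}, $\chi=Q_s^2r^2/4$, used in
refs.~\cite{mtw,gms}, the scale is explicit. Here $\bar Q^2=e^{-\gamma_E}Q_s^2$ and
$Q^2(\xi)=\bar Q^2(1+2\eta\xi+\xi^2)$. For $N_c=3$, an integration by parts gives
\begin{equation}
I=\int_0^1d\xi\,(1+\xi^2)\ln\Big(1+\frac\xi4+\xi^2\Big)
=\frac{171}{64}\ln\frac32-\frac{221}{144}+\frac{33\sqrt7}{128}\arccos\frac18=0.5346,
\end{equation}
and therefore
\begin{equation}
Q_*^2=Q_s^2\,\exp\Big(\frac14-\gamma_E+\frac34I\Big)=1.08\,Q_s^2 .
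\label{eq:108}
\end{equation}

We now turn to the evolution of $K_B$. By eq.~(\ref{eq:KB}),
\begin{equation}
\frac{d\ln K_B}{d\ln Q_*^2}=2\gamma_2\,a+\Gamma a^2+O(a^3),\qquad\gamma_2=-\frac{16}{9},
\end{equation}
where $\Gamma$ is the sum of the second moments of the two-loop spacelike and timelike valence
kernels. These kernels are known~\cite{cfp}. The spacelike one is $P^+-2P_{q\bar q}$, with second
moments
\begin{equation}
P^+_2=-\frac{94}{27}C_FN_c+\frac{28}{27}C_F^2+\frac{16}{27}C_Fn_f,\qquad
P_{q\bar q,2}=C_F\Big(C_F-\frac{N_c}2\Big)\Big(\frac{17\pi^2}{18}-\frac{743}{108}-2\zeta_3\Big).
\end{equation}
The timelike moment exceeds the spacelike one by $2\gamma_N\,d\gamma_N/dN$~\cite{cfp,mmv}. At $N=2$
this is $\frac83C_F^2(\pi^2/3-85/36)=4.403$. Altogether $\Gamma=-19.728+1.580\,n_f$.

The coupling obeys $da/d\ln\mu^2=-\beta_0a^2/2-\beta_1a^3/4$, with $\beta_0=11-2n_f/3$ and
$\beta_1=102-38n_f/3$. Dividing the two evolution equations and integrating in $a$, we obtain the
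main result,
\begin{equation}
K_B=A\,\big[\alpha_s(Q_*)\big]^{64/(9\beta_0)}\Big[1+b\,\alpha_s(Q_*)+O(\alpha_s^2)\Big],\qquad
b=-\frac{1}{\pi\beta_0}\Big(\Gamma+\frac{16\beta_1}{9\beta_0}\Big).
\label{eq:law}
\end{equation}
For $n_f=3,4,5$ the exponent is $64/81$, $64/75$, $64/69$, and $b=0.083$, $0.094$, $0.119$. The
constant $A$ is fixed by $V_2D_2$ at any one scale and does not depend on the target. Energy, mass
number and centrality enter only through $Q_*$. Half of the exponent comes from PDF evolution, the
mechanism of ref.~\cite{source}. The other half comes from radiation off the outgoing quarks.

Next we consider the rapidity distribution. As in ref.~\cite{gms}, it is defined for net quarks,
each carrying baryon number $1/3$. At $N=1$ the braces in eq.~(\ref{eq:master}) can be written as
\begin{equation}
\Omega(r,r')\,[S(\rho/\xi)-S(\rho)]+2\,[\Omega(r,r)-\Omega(r,r')]\,[S_3-S(\rho)].
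\end{equation}
The first term is integrated with eq.~(\ref{eq:I2}). Its pole,
$-(aC_F/\epsilon)\int d\xi\,p\,[S(\rho/\xi)-S(\rho)]$, is that of the PDF. The kernel of the second
term falls as $1/|r|^3$, so there is no final-state pole. At $n=2$ this term integrates to
$aC_F\,p\,{\cal B}$, with
\begin{equation}
{\cal B}(\xi,\rho)=2\int\frac{d^2r}{\pi}\left[\frac1{r^2}-\frac{r\cdot r'}{r^2r'^2}\right]
[S_3-S(\rho)].
\end{equation}

At $\xi=1$, $S_3$ is symmetric under $r\leftrightarrow-r'$, so twice the first bracket may be
replaced by $\rho^2/(r^2r'^2)$. Thus $2aC_F{\cal B}(1,\rho)=\partial S/\partial Y$ is the small-$x$
evolution equation of the dipole~\cite{bk}. The divergent piece
$2aC_F{\cal B}(1,\rho)\int d\xi/(1-\xi)$ is absorbed by evolving $S$ up to the light-cone momentum of
the incoming quark, $Y=\ln(xs/s_0)$, where $s_0$ marks the initial condition. What remains is finite:
\begin{align}
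\Phi(\rho)=S(\rho)&+aC_F\int_0^1d\xi\left[p\,\ln\frac{c_0^2\xi^2}{\mu^2\rho^2}+1-\xi\right]
[S(\rho/\xi)-S(\rho)]\nonumber\\
&+aC_F\int_0^1d\xi\,\frac{(1+\xi^2)\,{\cal B}(\xi,\rho)-2\,{\cal B}(1,\rho)}{1-\xi},
\label{eq:Phi}\\
\frac{dN_{B-\bar B}}{dy}&=\frac13\int_0^1dx\,q_v(x,\mu)\,\kappa^2\int_0^\infty\rho\,d\rho\,
J_0(\kappa\rho)\,\Phi(\rho),\qquad\kappa=x\sqrt s\,e^{-y}.
\label{eq:dndy}
\end{align}
Both corrections vanish as $\rho\to0$, and $Y$ does not depend on $\kappa$. Hence
eq.~(\ref{eq:dndy}) integrates to exactly one unit of baryon number. As with other fixed-order
results in this formalism, positivity is not guaranteed far in the tails.

By eq.~(\ref{eq:kin}), the rapidity loss requires $\langle\ln\kappa^2\rangle=\ell[\Phi]$. By
eq.~(\ref{eq:ell}), this equals $\ln\bar Q^2-\int(\Phi-S)\,d\rho^2/\rho^2$. Put
$\tau=\ln(c_0^2/\rho^2)$ and $\Delta=-\ln\xi^2$. As a function of $\tau$, $S$ goes from $0$ to $1$,
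its derivative has mean $\ln\bar Q^2$, and $S(\rho/\xi)$ is the same function shifted by $\Delta$.
Therefore
\begin{equation}
\int d\tau\,[S(\rho)-S(\rho/\xi)]=\Delta,\qquad
\int d\tau\,(\tau-\Delta)\,[S(\rho)-S(\rho/\xi)]=\Delta\ln\bar Q^2-\frac{\Delta^2}{2}.
\end{equation}
The $\xi$ integrals needed are $\int_0^1p\ln\xi\,d\xi=5/4-\pi^2/3$,
$\int_0^1p\ln^2\xi\,d\xi=4\zeta_3-9/4$ and $\int_0^1(1-\xi)\ln\xi\,d\xi=-3/4$. They give
\begin{align}
\langle\delta y\rangle&=\frac13\int_0^1dx\,q_v(x,\mu)\left\{\ln\frac{\bar Q}{xm}
+aC_F\left[\Big(\frac{\pi^2}{3}-\frac54\Big)\ln\frac{\bar Q^2}{\mu^2}+c\right]\right\},
\qquad c=3-4\zeta_3+\frac J2,\label{eq:dy}\\
J&=\int_0^1d\xi\,\frac{(1+\xi^2)L(\xi)-2L(1)}{1-\xi},\qquad
L(\xi)=-\int_0^\infty\frac{d\rho^2}{\rho^2}\,{\cal B}(\xi,\rho).\nonumber
\end{align}
The $\mu$ dependence cancels at this order, because PDF evolution gives
\begin{equation}
\frac{d\langle\ln(1/x)\rangle}{d\ln\mu^2}=-a\,\frac{d\gamma_N}{dN}\Big|_{N=1}
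=aC_F\Big(\frac{\pi^2}{3}-\frac54\Big).
\label{eq:lnx}
\end{equation}

If the correlators depend on a single scale (geometric scaling), $c$ is a pure number. We evaluate
it for the GBW amplitude at large $N_c$, where $S_3=S(r)\,S(\xi r-\rho)$. Set $r=|\rho|\,t$ and
$e=\rho/|\rho|$. At fixed $t$, the $\rho$ integral in $L$ gives $\ln[t^2+(\xi t-e)^2]$. The inversion
$t=\omega/\omega^2$, with $\omega'=\omega-\xi e$, then yields
\begin{equation}
L(\xi)=2\int\frac{d^2\omega}{\pi}\,\frac{\omega\cdot\omega'}{\omega^2\omega'^2}
\left[\ln(1+\omega'^2)-\ln\omega^2\right].
\end{equation}
The angular average of the kernel around $\omega=0$ is $\theta(\omega^2-\xi^2)/\omega^2$, and the same
holds with $\omega'$ around $\omega'=0$. We integrate each logarithm around its own centre. Shifting
the centre of a large cutoff disc of radius $R$ costs only $O(\ln R/R)$. Thus
\begin{equation}
L(\xi)=2\int_{\xi^2}^\infty\frac{d\sigma}{\sigma}\ln\Big(1+\frac1\sigma\Big)
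=4\ln^2\xi+2M(\xi),\qquad M(\xi)=\frac{\pi^2}{6}+\Li(-\xi^2).
\end{equation}
It follows that $J=4(4\zeta_3-9/4)+4T_1-2T_2$, where integration by parts gives
\begin{align}
T_1&=\int_0^1d\xi\,\frac{M(\xi)-M(1)}{1-\xi}=-2\int_0^1\frac{d\xi}{\xi}\ln(1-\xi)\ln(1+\xi^2)
=\pi G-\frac{23}{16}\zeta_3,\\
T_2&=\int_0^1d\xi\,(1+\xi)\,M(\xi)=\frac{\pi^2}{8}+3\ln2+\pi-\frac92 .
\end{align}
Here $G$ is Catalan's constant, and $T_1$ is the known Euler sum
$\sum_{j\ge1}(-1)^{j-1}H_{2j}/j^2$ of the harmonic numbers. The constant is
\begin{equation}
c=3+\frac98\zeta_3+2\pi G-\frac{\pi^2}{8}-3\ln2-\pi=3.65 .
\end{equation}
For $\mu=\bar Q$ and $\alpha_s=0.3$ it adds $0.23$ units of rapidity loss. This value belongs to the
choice of $Y$ made above. Shifting $Y$ by $\delta Y$ changes $c$ by $-L(1)\,\delta Y=-\pi^2\delta Y/6$,
which compensates the change of $\bar Q$.

Two asymptotic statements follow under geometric scaling. Take $\mu\sim\bar Q$ and
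$\bar Q^2\propto(xs)^{\bar\lambda}$, where $\bar\lambda=\lambda/(1+\lambda)$ in the notation of
eq.~(\ref{eq:mtw}). Integrating eq.~(\ref{eq:lnx}) with the running coupling turns
eq.~(\ref{eq:dy}) into
\begin{equation}
\langle\delta y\rangle=\bar\lambda\,y_p+\Big(1-\frac{\bar\lambda}{2}\Big)\frac{2C_F}{\beta_0}
\Big(\frac{\pi^2}{3}-\frac54\Big)\ln y_p+O(1).
\end{equation}
The slope of eq.~(\ref{eq:mtw}) is confirmed, but its constant becomes a growing term,
$0.60\,(1-\bar\lambda/2)\ln y_p$ for $n_f=3$.

More generally, suppose only that $\bar Q\to\infty$ with $d\ln\bar Q/dY$ bounded. The same equations
give $\langle\delta y\rangle=\ln(Q_*/m)+O(\ln\ln Q_*)$, so that
$\alpha_s(Q_*)\simeq2\pi/(\beta_0\langle\delta y\rangle)$. Equation~(\ref{eq:law}) becomes
\begin{equation}
K_B=A\left(\frac{2\pi}{\beta_0\langle\delta y\rangle}\right)^{64/(9\beta_0)}
\left[1+O\!\left(\frac{\ln\langle\delta y\rangle}{\langle\delta y\rangle}\right)\right].
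\label{eq:relation}
\end{equation}
Neither the target nor the rate of small-$x$ evolution appears in the leading term. A rigid shift
in rapidity at fixed transverse mass would give $K_B\propto e^{-\langle\delta y\rangle}$. The decrease
is much slower here because the quarks lose rapidity mainly by being deflected.

We end with numerical values, obtained by inserting published inputs in the formulas above.
Reference~\cite{abm} gives $V_2=0.2971+0.1174\simeq0.41$ at $4$~GeV$^2$. The NLO fit of
ref.~\cite{hkns} gives the second moments $0.0732\pm0.0113$ for $u\to p$ and $0.0084\pm0.0057$ for
$\bar u\to p$ at $1$~GeV$^2$, with $D_u^p=2D_d^p$ and $D_{\bar u}^p=D_{\bar d}^p$. Adding neutrons by
isospin, and adding the errors linearly,
\begin{equation}
D_2(1~{\rm GeV}^2)=\tfrac32\,(0.0732)-2\,(0.0084)=0.093\pm0.028 .
\end{equation}
That fit uses only $p+\bar p$ data, so this value also depends on its flavor ansatz. With
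$\alpha_s=0.50$ at $1$~GeV$^2$ and $0.30$ at $4$~GeV$^2$, three-flavor evolution between these scales
multiplies $D_2$ by $0.82$. Table~\ref{tab:K} continues from there with $n_f=4$. It also lists the
momentum fraction $K_q=K_B/D_2(1~{\rm GeV}^2)$ of the outgoing net quarks, resolved at $1$~GeV$^2$,
which needs no fragmentation input.

\begin{table}[htb]
\begin{tabular}{ccccc}
\hline
~$Q_*^2$ (GeV$^2$)~ & ~$\alpha_s$ (input)~ & ~$K_B/K_B(4~{\rm GeV}^2)$~ & ~~$K_q$~~ & ~~$K_B$~~\\
\hline
4   & 0.30 & 1    & 0.34 & 0.032\\
10  & 0.25 & 0.85 & 0.29 & 0.027\\
25  & 0.21 & 0.73 & 0.25 & 0.023\\
100 & 0.18 & 0.64 & 0.22 & 0.020\\
\hline
\end{tabular}
\caption{Leading-power energy fractions from eq.~(\ref{eq:law}). The last column has a common
normalization uncertainty of at least $30\%$ from $D_2$. The other columns do not depend on $D_2$.}
\label{tab:K}
\end{table}

The two parameter sets of ref.~\cite{mtw} correspond, for a quark with $x=0.2$ crossing a heavy
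nucleus, to $Q_s^2\simeq1$--$3$~GeV$^2$ at RHIC and $4$--$9$~GeV$^2$ at $\sqrt s=5.5$~TeV. The BRAHMS
value of $K_B$ is close to $K_q$ and far above the leading-power hadronic value. Independent
fragmentation therefore does not describe the energy fraction at RHIC. There, most of the energy
must reach baryons by other routes, such as recombination or the leading diquark of
ref.~\cite{source}.

A simple estimate shows why the diquark contribution is a power correction. If two quarks receive
independent GBW kicks, the kick to their relative momentum is Gaussian with mean square at least
$Q_s^2/2$. The probability that they emerge with relative momentum below $\Lambda$ is then at most
$2\Lambda^2/Q_s^2$. This falls faster than eq.~(\ref{eq:law}), but because $D_2$ is small it can
still compete at the LHC. We have not calculated its coefficient.

\section{Summary and conclusions}
\label{sec:conclusions}

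The net-baryon energy fraction and the net-quark rapidity loss were computed at NLO for a nucleon
crossing a dense target. This is one order beyond the existing saturation calculations of stopping.
The effective scale, which was a fit parameter in the valence string model, is now given by
eq.~(\ref{eq:Qstar}).

The energy fraction follows the law (\ref{eq:law}), which is the same for all opaque targets. It
tends to zero as a power of $\ln Q_s$, and its next-to-leading correction is about $3\%$ or less for
$Q_*^2\ge4$~GeV$^2$. The rapidity loss contains a logarithmic term beyond the known linear growth,
and the two observables are tied asymptotically by eq.~(\ref{eq:relation}).

These results hold at leading power in $\Lambda/Q_s$, under the assumptions of
section~\ref{sec:model}. They do not replace the fits at AGS, SPS and RHIC energies. With present
fragmentation functions, the leading-power term leaves only a few percent of the energy in the
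net-baryon. In this framework, a much larger fraction in central collisions would have to come from
power corrections, which fade as $Q_s$ grows, or from recombination in the produced medium.

\end{document}
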